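\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{On a question of Elder on heights of cyclotomic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every odd prime $p$ there are infinitely many $n$ such that the height of $\Phi_n$ exceeds $n^c$, while the height of $\Phi_{pn}$ is less than $(\log n)^C$, where $c,C>0$ depend only on $p$. This answers a question of Elder. More generally, for every odd squarefree $m$ the heights of the polynomials $\Phi_{dn}$, $d\mid m$, can be prescribed independently of each other up to logarithmic factors.
\end{abstract}

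\maketitle

\section{Introduction}

Let $A(n)$ be the height of the cyclotomic polynomial $\Phi_n$, that is, the largest absolute value of its coefficients. It depends only on the set of odd primes dividing $n$. The number of these primes is the order of $\Phi_n$, and $\Phi_n$ is called flat if $A(n)=1$.

The largest possible height grows very fast with the order \cite{BPV,Bzdega}, so one may expect that a new prime factor does not make the height smaller. For instance, it is conjectured that $A(n)>1$ implies $A(pn)>1$ (see \cite{Kaplan} and \cite[Conjecture 9]{Elder}). This would be a step towards deciding whether flat polynomials of arbitrarily large order exist, an old problem recalled in \cite{Bachman}.

However, the inequality $A(pn)\ge A(n)$ has exceptions. S.~Elder \cite{Elder} reports eleven numbers $n<20000$ with $A(3n)<A(n)$ and none with $A(5n)<A(n)$. The periodicity theorem of N.~Kaplan \cite{Kaplan} gives infinitely many examples for $p=3$, but it only repeats the same heights. Elder asked for which primes $p$ there exists $n$ with $A(pn)<A(n)$ \cite[Question 10]{Elder}. We know of no earlier example with $p\ge5$, and of no earlier proof that $A(n)/A(pn)$ is unbounded for some $p$.

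Our main result shows that the heights in question are almost unrelated.

\begin{theorem}\label{T main}
For every odd squarefree $m\ge3$ there exist $k$ and $C$ with the following property. Let $X$ be sufficiently large and let $T_d\in[1,X]$ be given for all $d\mid m$. Then there is a product $n$ of $k$ distinct odd primes not dividing $m$, such that $X<n<X^C$ and
$$T_d\le A(dn)\le T_d(\log X)^C\quad\text{for all } d\mid m.$$
\end{theorem}

Since always $A(2n)=A(n)$, the choice $m=p$, $T_1=X$, $T_p=1$ gives the complete answer to Elder's question.

\begin{corollary}\label{C Elder}
Let $p$ be a prime. There exists $n$ with $A(pn)<A(n)$ if and only if $p$ is odd. For odd $p$ there are $c,C>0$ and infinitely many odd squarefree $n$ such that
$$A(n)>n^c\quad\text{and}\quad A(pn)<(\log n)^C.$$
\end{corollary}

The power of $n$ here cannot be replaced by a function of superpolynomial growth. Indeed, for $p\nmid n$ we have $\prod_{z^p=w}\Phi_{pn}(z)=\pm\Phi_n(w)^{p-1}$, and taking $|w|=1$ gives $A(n)\le(pnA(pn))^{p/(p-1)}$.

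If $d_1,\ldots,d_\tau$ are the divisors of $m$ in any order, the choice $T_{d_i}=X^{i/\tau}$ yields another consequence.

\begin{corollary}
There are infinitely many odd squarefree $n$ coprime to $m$ with $A(d_1n)<A(d_2n)<\ldots<A(d_\tau n)$.
\end{corollary}

As usual since Erd\H{o}s \cite{Erdos}, our lower bounds come from large values on the unit circle. To produce them we use a technique of Bzd\c{e}ga \cite{Bzdega}: each new prime $q$ is much larger than the product $N$ of the previous ones, and its class modulo $N$ places a large value of $\Phi_N(z^q)$ next to a suitable zero of $\Phi_N(z)$. We also need matching upper bounds, so we choose the classes at random. A system of congruences, given in Section 3, ensures that a large value created for one divisor of $m$ does not appear for any other.

\section{Preliminaries and mean values}

From now on $m$ is fixed, $X\to\infty$, and $d,\delta$ denote divisors of $m$. All implied constants depend only on $m$. We write $F\lesssim G$ for $F\ll G(\log X)^{O(1)}$. Let $e(x)=e^{2\pi ix}$, let $\|x\|$ be the distance from $x$ to $\Z$, and let $\bar a$ be the inverse of $a$ to the relevant modulus. The Fej\'er kernel
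$$K_T(x)=\sum_{|h|<T}\left(1-\frac{|h|}T\right)e(hx)$$
is nonnegative, and $K_T(x)\ge4T/\pi^2$ for $\|x\|\le1/(2T)$.

The variables $y,t,t'$ always run over $\Y=\Z+\frac12$. For odd squarefree $D$ put $\Psi_D(z)=(z^D-1)/\Phi_D(z)$ and
$$u_D(b)=|\Psi_D(e(b/D))|,\quad v_D(y)=\frac{|\Phi_D(e(y/D))|}D,\quad S(D)=\sum_{y\bmod D}v_D(y),$$
where $b\in\Z$. Thus $u_D(b)=D/|\Phi_D'(e(b/D))|$ if $(b,D)=1$, and $u_D(b)=0$ otherwise.

\begin{lemma}\label{L majorant}
Let $D>1$. Then $A(D)\le S(D)$, and there is a trigonometric polynomial $G$ of degree less than $D$ with $G(x)\ge|\Phi_D(e(x))|$ and $|\widehat G(h)|\ll S(D)\log D$ for all $h$.
\end{lemma}

\begin{proof}
As $\deg\Phi_D<D$, the coefficient of $z^l$, $0\le l<D$, equals
$$\frac1D\sum_{y\bmod D}\Phi_D(e(y/D))e(-ly/D).$$
This gives the first claim and the inequality
$$|\Phi_D(e(x))|\le\sum_{y\bmod D}v_D(y)\min\left(D,\frac1{2\|x-y/D\|}\right).$$
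If $2^i$ is the largest power of two not exceeding this minimum, then the minimum is at most $5K_{2^i}(x-y/D)$. So we may take $G(x)=5\sum_yv_D(y)\sum_{1\le2^i\le D}K_{2^i}(x-y/D)$.
\end{proof}

The first formula below is a form of the recursion for derivatives in \cite{Bzdega}.

\begin{lemma}\label{L recursion}
If $q$ is an odd prime not dividing $D$, then
\begin{align}
u_{Dq}(b)&=\left|\Phi_D\left(e\left(\frac b{Dq}\right)\right)\right|u_D(b),\label{E u}\\
v_{Dq}(y)&\le v_D(y)\sum_{\substack{|t|\le Dq/2\\ t\equiv y\ (\mathrm{mod}\ q)}}\frac{u_D(\bar q(y-t))}{|t|},\label{E v}\\
S(Dq)&\le\sum_{y\bmod D}v_D(y)\sum_{|t|\le Dq/2}\frac{u_D(\bar q(y-t))}{|t|}.\label{E S}
\end{align}
\end{lemma}

\begin{proof}
We have $\Phi_{Dq}(z)=\Phi_D(z^q)/\Phi_D(z)$, hence $\Psi_{Dq}(z)=\Phi_D(z)\Psi_D(z^q)$, which is \eqref{E u}. For $z=e(y/(Dq))$ partial fractions give
$$\frac1{|\Phi_D(z)|}\le\sum_{b\bmod D}\frac{u_D(b)}{D|z-e(b/D)|}.$$
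Choose $t\equiv y-qb\pmod{Dq}$ with $|t|\le Dq/2$. Then $|z-e(b/D)|\ge4|t|/(Dq)$ and $b\equiv\bar q(y-t)\pmod D$, so \eqref{E v} follows. Summing over $y$ gives \eqref{E S}.
\end{proof}

For primes $p_1,p_2,\ldots$ we write $n_i=p_1\cdots p_i$ and $n_0=1$. We call $N=n_j$, where $j\ll1$, \emph{regular} if $p_1>X$, $N\le X^{O(1)}$ and
$$p_i\equiv1\pmod m,\qquad p_i>(mn_{i-1})^{16},\qquad S(dn_i)\lesssim1$$
for all $d$ and $1\le i\le j$. Note that then $\varphi(N)\sim N$.

\begin{lemma}\label{L average}
Let $N=n_j$ be regular and $0\le i\le j$. The mean value of $u_{dN}$ on the class $b\bmod dn_i$ is $\lesssim u_{dn_i}(b)$. Moreover $u_{dN}(b)\lesssim N$, and $u_{dn_i}(b)\lesssim n_{i-1}^2$ if $i\ge1$.
\end{lemma}

\begin{proof}
When $b$ runs over the lifts of a class modulo $dn_i$ to classes modulo $dn_{i+1}$, the numbers $b/(dn_{i+1})$ form $p_{i+1}>dn_i$ equally spaced points modulo $1$. The mean value of $|\Phi_{dn_i}(e(x))|$ at these points is $\lesssim1$, by Lemma \ref{L majorant} for $i\ge1$ and trivially for $i=0$. Repeated use of \eqref{E u} proves the first claim. Its case $i=0$ implies the second. The third follows from \eqref{E u}, since $u_{dn_{i-1}}$ and $|\Phi_{dn_{i-1}}(e(x))|$ are both $\lesssim n_{i-1}$.
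\end{proof}

The next lemma rests on Vinogradov's classical estimate for bilinear exponential sums.

\begin{lemma}\label{L bilinear}
Let $N=n_j$ be regular and $w,w',B\in\Z$. Let $\alpha,\beta$ be independent and uniformly distributed on the reduced classes modulo $mN$ which are $1$ modulo $m$. Then
$$\left|\E\,u_{dN}(\alpha w)u_{dN}(\beta w')e\left(\frac{B\alpha\beta}{mN}\right)\right|\lesssim
\begin{cases}1&\text{always},\\ p_1^{-1/4}&\text{if }N\nmid B.\end{cases}$$
\end{lemma}

\begin{proof}
We may assume that $(ww',dN)=1$, as otherwise the expression vanishes. Allowing non-reduced $\alpha,\beta$ adds only zero terms and changes the normalization by a factor $1+o(1)$. So we regard $\alpha,\beta$ as uniform modulo $N$. The first bound now follows from Lemma \ref{L average}.

Let $i$ be the largest index with $p_i\nmid B$. Up to a constant factor the exponential is $e(B'\alpha\beta/n_i)$ with $p_i\nmid B'$. Averaging over the classes modulo $n_i$ replaces both weights by functions on $\Z/n_i\Z$ of size $\lesssim n_{i-1}^2$. By orthogonality, the $n_i\times n_i$ matrix with entries $e(B'\alpha\beta/n_i)$ has operator norm $\sqrt{n_i\gcd(B',n_i)}\le n_ip_i^{-1/2}$. Hence our expression is $\lesssim n_{i-1}^4p_i^{-1/2}\le p_1^{-1/4}$.
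\end{proof}

We call a real number a \emph{$d$-unit} if it is an integer coprime to $d$. The function $F_d(x)=|\Phi_d(e(x/d))|$ has period $d$, is bounded and Lipschitz, and vanishes exactly at the $d$-units. For squarefree $n$ coprime to $d$ we have
\begin{equation}\label{E product}
\left|\Phi_{dn}\left(e\left(\frac y{dn}\right)\right)\right|=\prod_{f\mid n}F_d(y/f)^{\mu(f)}.
\end{equation}
No factor vanishes here, because $y\in\Y$.

\section{A configuration of vectors}

Let $\D$ be the set of divisors of $m$ and $\tau=|\D|$. We denote the standard basis of $\Z^\D$ by $(\varepsilon_\delta)$ and the maximum norm by $|\cdot|$. Let $\mathcal Z$ be the finite set of all $z\in\frac1m\Z^\D$ such that, for every $\delta$, we have $0\le z_\delta<m$ and $1-z_\delta$ is not a $\delta$-unit.

\begin{lemma}\label{L vectors}
There exist an odd $k$, vectors $a_1,\ldots,a_k\in\Z^\D$, a set $J\subset\{2,\ldots,k-2\}$ and a bijection $j\mapsto z_j$ from $J$ to $\mathcal Z$, such that
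\begin{itemize}
\item[(A1)] $a_k=0$, and for each $\delta$ the numbers $1-a_{j,\delta}$, $1\le j\le k$, are distinct $\delta$-units;
\item[(A2)] $a_1\equiv0\pmod{m^3}$ and $a_j\equiv-m^2z_j\pmod{m^3}$ for $j\in J$;
\item[(A3)] $a_2,\ldots,a_{k-2}$ generate $\Z^\D$, and each vector $i\delta\varepsilon_\delta$ with $i\in\Z$, $\delta\in\D$ is congruent to one of them modulo $m$.
\end{itemize}
\end{lemma}

\begin{proof}
We list vectors with positive coordinates so that every coordinate strictly increases along the list. First we take one vector for each congruence required in (A2) and (A3). Then for every $\delta$ we add $a$, $a'$ and $a+a'-\varepsilon_\delta$, where $a,a'\equiv0\pmod m$. Finally we add one or two further multiples of $m$, so that the length $k-1$ of the list is even, and put $a_k=0$. Every $a_{j,\delta}$ is $0$ or $-1$ modulo the odd number $\delta$, so (A1) holds.
\end{proof}

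We fix such a configuration. The next lemma separates the divisors of $m$ from each other.

\begin{lemma}\label{L obstruction}
Let $c\in\Z$, $\lambda\in\mathbb Q^\D$ and $\lambda_d=0$. Then at least one of the following holds:
\begin{itemize}
\item[(i)] $c-\ip\lambda{a_j}$ is not a $d$-unit for some $2\le j\le k-2$;
\item[(ii)] $\lambda\in\Z^\D$ and $c-\ip\lambda{z_j}$ is a $d$-unit for some $j\in J$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that (i) fails. By (A3) we have $\lambda\in\Z^\D$, and $c-i\delta\lambda_\delta$ is coprime to $d$ for all $i$ and $\delta$. Therefore $c$ is a $d$-unit and $d\mid\delta\lambda_\delta$ for all $\delta$.

We choose $z\in\mathcal Z$ coordinate by coordinate. It suffices to find, for each $\delta$ and each $d$-unit $c'$, a permitted value $z_\delta$ such that $c'-\lambda_\delta z_\delta$ is again a $d$-unit.

If $\delta=d$, take $z_\delta=1/m$. If $\delta\nmid d$, choose a prime $\ell\mid\delta$ with $\ell\nmid d$, and an integer $z_\delta\in[0,m)$ which is $0$ modulo $d$ and $1$ modulo $\ell$.

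If $\delta$ is a proper divisor of $d$, choose a prime $\ell\mid d/\delta$. Then $\ell\mid\lambda_\delta$. The values $z_\delta=d/\ell^2$ and $z_\delta=2d/\ell^2$ are not integers, so both are permitted. For both of them $\lambda_\delta z_\delta$ is an integer multiple of $d/\ell$. The two resulting numbers $c'-\lambda_\delta z_\delta$ cannot both be divisible by $\ell$, since $\ell\nmid c'$. So one of them is a $d$-unit.
\end{proof}

\section{Choice of the first $k-2$ primes}

Put $H=X^2$. By the prime number theorem for progressions we can fix a prime
$$p_1=P\equiv1\pmod{m^3},\qquad H^{5k(\tau+3)}<P<2H^{5k(\tau+3)}.$$
Let $\Lambda$ be the set of vectors $g/g'$ with $g\in\Z^\D$, $g'\in\Z\setminus\{0\}$ and $|g|,|g'|\le H$. For $\lambda\in\Lambda$ and $0\le c<m$, let $Y(\lambda,c)$ denote an integer satisfying
$$Y(\lambda,c)\equiv c\pmod m,\qquad Y(\lambda,c)\equiv\ip\lambda{a_i}\pmod{p_i}$$
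for all primes $p_i$ chosen so far. Its class modulo $mn_j$ does not depend on the primes after $p_j$. We put $Y_\delta=Y(\varepsilon_\delta,1)$.

In this section we prove the following statement.

\begin{theorem}\label{T first}
There exist primes $p_2,\ldots,p_{k-2}$ such that $M=n_{k-2}$ has the following properties:
\begin{itemize}
\item[(a)] $M$ is regular;
\item[(b)] $F_\delta((Y_\delta+\frac12)/f)\gg1$ for all $\delta$ and all composite $f\mid M$;
\item[(c)] $v_{dM}(Y(\lambda,c)+t)\le P^{-1/4}$ whenever $\lambda\in\Lambda$, $\lambda_d=0$, $0\le c<m$ and $|t|\le H$.
\end{itemize}
\end{theorem}

Linnik's theorem \cite[Chapter 18]{IK} states that every reduced class modulo $Q\ge2$ contains a prime not exceeding $Q^{O(1)}$. Let $N>1$ be coprime to $m$. For each reduced class $\alpha$ modulo $N$ we fix a prime $\pi_N(\alpha)$ with
$$\pi_N(\alpha)\equiv\alpha\pmod N,\quad\pi_N(\alpha)\equiv1\pmod m,\quad(mN)^{16}<\pi_N(\alpha)\le N^{O(1)}.$$
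To obtain it, apply Linnik's theorem to the modulus $(mN)^{17}$ and a solution of these congruences lying between $(mN)^{16}$ and $(mN)^{17}$.

For $j\in J$ we will require $p_j\equiv m^2\pmod P$, for the following reason.

\begin{lemma}\label{L pair}
Let $j\in J$, $p_j\equiv m^2\pmod P$ and $p_j\equiv1\pmod m$. If $\lambda\in\Lambda\cap\Z^\D$ and $b\equiv\bar p_j(Y(\lambda,c)-\ip\lambda{a_j})\pmod{mP}$, then
$$b/P\equiv c-\ip\lambda{z_j}+O(|\lambda|/P)\pmod m.$$
\end{lemma}

\begin{proof}
Put $w=\ip\lambda{a_1-a_j}$. By (A2) we have $a_j\equiv0\pmod m$ and $w/m^2\equiv\ip\lambda{z_j}\pmod m$. The integer $(1-P)/m^2$ is divisible by $m$ and is inverse to $p_j$ modulo $P$. Hence $b\equiv cP+w(1-P)/m^2\pmod{mP}$. Now divide by $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T first}]
By \eqref{E S} we have $S(dP)\lesssim1$, so $n_1$ is regular. Suppose that $2\le j\le k-2$ and a regular $N=n_{j-1}$ has been chosen. Let $p=\pi_N(\alpha)$, where $\alpha$ is a uniformly random reduced class, subject to $\alpha\equiv m^2\pmod P$ if $j\in J$. For every fixed integer $w$, Lemma \ref{L average} gives
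\begin{equation}\label{E mean}
\E\,u_{dN}(\bar pw)\lesssim1,\qquad\text{and}\qquad\E\,u_{dN}(\bar pw)\lesssim u_{dP}(\bar pw)\quad\text{if }j\in J.
\end{equation}
In the second bound $\bar p\bmod dP$ is not random. We impose three conditions on $p$.

First, \eqref{E S} and \eqref{E mean} give $\E\,S(dNp)\lesssim1$. By Markov's inequality, $Np$ is regular with probability $1-o(1)$.

Second, consider (b) for $f=f'p$, where $f'\mid N$ and $f'>1$. With $b\equiv\bar p(Y_\delta-a_{j,\delta})\pmod{mN}$ we have
\begin{equation}\label{E position}
(Y_\delta+\tfrac12)/f\equiv b/f'+O(1/P)\pmod m.
\end{equation}
If $j\in J$ and $f'=P$, this is $1-z_{j,\delta}+O(1/P)$ by Lemma \ref{L pair}. The number $1-z_{j,\delta}$ is at distance at least $1/m$ from the $\delta$-units, so (b) holds. In all other cases $f'$ has a prime factor $p_i$ modulo which $\alpha$ is unrestricted, and $p_i\nmid Y_\delta-a_{j,\delta}$ by (A1). Given $\alpha$ modulo $N/p_i$, the point $b/f'$ is then uniform on $p_i-1$ out of $p_i$ equally spaced points modulo $1$. Put
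$$\eta=1/(2^{k+3}\tau).$$
The event $\|b/f'\|<\eta$ has probability at most $2\eta+o(1)$. So with probability at least $\frac34-o(1)$ it occurs for no such pair $(\delta,f')$, and then (b) holds for all $f=f'p$.

Third, for all $d$, $\lambda\in\Lambda$ and $0\le c<m$ put
$$U_j=u_{dN}\big(\bar p(Y(\lambda,c)-\ip\lambda{a_j})\big)$$
if $\ip\lambda{a_j}\in\Z$, and $U_j=0$ otherwise. There are $O(H^{\tau+1})$ triples $(d,\lambda,c)$. Hence with probability $1-o(1)$ all of them satisfy
\begin{equation}\label{E U}
U_j\le H^{\tau+2}\,\E\,U_j.
\end{equation}

We take for $p_j$ any value of $p$ meeting these three conditions. Then (a) and (b) hold, and it remains to verify (c).

Let $y=Y(\lambda,c)+t$, where $\lambda=g/g'$. Apply \eqref{E v} with $D=dn_{j-1}$ and $q=p_j$, calling the summation variable $t'$. The term $t'=t+\ip\lambda{a_j}$, if present, is at most $2U_j$. For every other term, $g'(t'-t)-\ip g{a_j}$ is a nonzero multiple of $p_j$, so $|t'|\gg p_j/H$. By Lemma \ref{L average} these terms contribute $\lesssim n_{j-1}H/p_j$. Thus
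$$v_{dn_j}(y)\le(2U_j+P^{-1/2})\,v_{dn_{j-1}}(y).$$
By \eqref{E mean} and \eqref{E U} the factor in parentheses never exceeds $H^{\tau+3}$.

For the index $j$ supplied by Lemma \ref{L obstruction} this factor is at most $2P^{-1/2}$. Indeed, in case (i) we have $U_j=0$. In case (ii), let $b$ be as in Lemma \ref{L pair}. Then $u_{dP}(b)=F_d(b/P)u_d(b)\ll H/P$, so \eqref{E mean} and \eqref{E U} give $U_j\lesssim H^{\tau+3}/P$. Since $v_{dP}(y)\lesssim1$, we conclude that
$$v_{dM}(y)\lesssim H^{k(\tau+3)}P^{-1/2}\le P^{-3/10},$$
which implies (c).
\end{proof}

\section{Proof of main result}

In this section $T_d\in[1,X]$ are integers and $T=\prod_dT_d\le X^\tau$. We fix $M$ as in Theorem \ref{T first} and choose the last two primes at random. Let $q=p_{k-1}=\pi_M(\alpha)$ for a uniformly random reduced class $\alpha$ modulo $M$, and put $Q=Mq$. Given $q$, let $r=p_k=\pi_Q(\beta)$ for a uniformly random reduced class $\beta$ modulo $Q$. Put $n=Qr$, so that $X<n\le X^{O(1)}$. Define
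$$\xi_\delta=\frac{\bar rY_\delta}{\delta Q}\bmod1$$
and let $\mathcal E$ be the event that $\|\xi_\delta-1/\delta\|\le1/(2T_\delta)$ for all $\delta$.

To a vector $h\in\Z^\D$ we always attach the vector $g\in\Z^\D$ with $g_\delta=h_\delta m/\delta$. Then
\begin{equation}\label{E frequency}
\ip h\xi\equiv\frac{\bar r}{mQ}\sum_\delta g_\delta Y_\delta\pmod1,\qquad\sum_\delta g_\delta Y_\delta\equiv\ip g{a_j}\pmod{p_j}.
\end{equation}

We need the following consequence of the Erd\H{o}s--Tur\'an--Koksma inequality \cite[Theorem 1.21]{DT}. If a random point $x\in(\mathbb R/\Z)^s$ satisfies $|\E\,e(\ip hx)|\le\epsilon$ for all $h\in\Z^s$ with $0<|h|\le V$, where $V\ge2$, then the probability that $x$ lies in a given box differs from the volume of the box by $O_s(V^{-1}+\epsilon(\log V)^s)$.

\begin{lemma}\label{L lower}
The event $\mathcal E$ has probability $(1+o(1))/T$. Conditionally on $\mathcal E$, with probability at least $\frac34-o(1)$ we have $A(dn)\gg T_d$ for all $d$.
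\end{lemma}

\begin{proof}
Fix $d$ and a divisor $f\mid n$ with $\mu(f)=1$ and $f\nmid M$. Write $f=f'p_j$, where $p_j\in\{q,r\}$ is the largest prime factor of $f$. As $k$ is odd, $1<f'<Q$. Put $\chi=\bar p_j(Y_d-a_{j,d})/f'$. As in \eqref{E position},
$$(Y_d+\tfrac12)/f\equiv\chi+O(1/P)\pmod1.$$
We claim that
\begin{equation}\label{E equi}
\E\,e(\ip h\xi+h_0\chi)\ll1/P\qquad\text{for }0<|(h,h_0)|\le P^{1/2}.
\end{equation}
We use the evaluation of Ramanujan sums: for squarefree $N$, the mean value of $e(B\gamma/N)$ over reduced classes $\gamma$ has modulus $1/\varphi(N/(N,B))$.

Let $p_j=q$ and $h=0$. By (A1), $h_0(Y_d-a_{j,d})$ is coprime to $f'$, and averaging over $q$ gives \eqref{E equi}.

In the other cases we first average over $r$. For fixed $q$, the exponential is a constant multiple of $e(\bar rB/(mQ))$, where
$$B=\sum_\delta g_\delta Y_\delta\quad\text{if }p_j=q,\qquad B=\sum_\delta g_\delta Y_\delta+h_0\frac{mQ}{f'}Y_d\quad\text{if }p_j=r.$$
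So it suffices to show that $Q\mid B$ with probability $O(1/P)$. If $p_j=q$ or $h_0=0$, then $g\ne0$. By (A3) some $\ip g{a_i}$ with $i\le k-2$ is nonzero. It is $O(P^{1/2})$, so $p_i\nmid B$.

Now let $p_j=r$ and $h_0\ne0$. Recall that $a_{i,d}\ne0$ for $i<k$. If $q\mid f'$, then $P\le Q/f'\le M$, and $B$ is congruent modulo $q$ to
$$\ip g{a_{k-1}}+h_0a_{k-1,d}\,mQ/f'.$$
This integer is nonzero and is $O(P^{1/2}M)$, so $q\nmid B$. If $q\nmid f'$, take a prime $p_i\mid f'$. Then
$$B\equiv\ip g{a_i}+(h_0a_{i,d}\,mM/f')\,q\pmod{p_i}.$$
The coefficient of $q$ is invertible, so $p_i\mid B$ with probability at most $1/(p_i-1)$. This proves \eqref{E equi}.

Hence $(\xi,\chi)$ is equidistributed in boxes with error $O(P^{-1/2})=o(1/T)$. So $\mathcal E$ has the stated probability, and given $\mathcal E$, the event $\|\chi\|<\eta$ has probability $2\eta+o(1)$. With conditional probability at least $\frac34-o(1)$ it occurs for no pair $(d,f)$.

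Assume this, and consider \eqref{E product} at $y=Y_d+\frac12$. All factors with $\mu(f)=1$ are $\gg1$. For $f\nmid M$ we have just arranged this, for composite $f\mid M$ it is Theorem \ref{T first}(b), and for $f=1$ it holds because $y\in\Y$. Next,
$$y/p_j\equiv1-a_{j,d}+O(1/p_j)\pmod m,$$
so $F_d(y/p_j)\ll1/p_j$ for all $j$, by (A1). Since $a_k=0$, on $\mathcal E$ we also have
$$y/n\equiv d\xi_d+1/(2n)\equiv1+O(1/T_d)\pmod d,$$
so $F_d(y/n)\ll1/T_d$, while $\mu(n)=-1$. The remaining values $F_d(y/f)$ with $\mu(f)=-1$ are bounded. Therefore
$$dnA(dn)\ge|\Phi_{dn}(e(y/(dn)))|\gg p_1\cdots p_kT_d=nT_d.\qedhere$$
\end{proof}

\begin{lemma}\label{L upper}
For every $d$ we have $\E(S(dn)\mid\mathcal E)\lesssim T_d$.
\end{lemma}

\begin{proof}
The weight $W=\prod_\delta K_{T_\delta}(\xi_\delta-1/\delta)$ is nonnegative, and $W\gg T$ on $\mathcal E$. By Lemma \ref{L lower} it is enough to show that $\E(S(dn)W)\lesssim T_d$.

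Below $|t|,|t'|\le R$, where $R=X^{O(1)}$ is a fixed upper bound for $mn$. By \eqref{E S} and \eqref{E v},
$$S(dn)\le\sum_{y\bmod dM}\ \sum_{t,t'}\frac{v_{dM}(y)}{|tt'|}\,u_{dM}(\bar q(y-t'))\,u_{dQ}(\bar rw),$$
where $w\equiv y-t\pmod{dM}$ and $w\equiv t'-t\pmod q$. The terms with $t=t'$ vanish, and we omit them. Let $G$ be given by Lemma \ref{L majorant} for $D=dM$. By \eqref{E u},
$$u_{dQ}(\bar rw)\le u_{dM}(\bar r(y-t))\,G\left(\frac{\bar rw}{dQ}\right).$$
By \eqref{E frequency}, the product $G(\bar rw/(dQ))W$ is a linear combination of the exponentials
$$e\left(\frac{\bar r}{mQ}\Big(g'w+\sum_\delta g_\delta Y_\delta\Big)\right),\qquad g'=h'm/d,\quad|h'|<dM,\quad|h_\delta|<T_\delta,$$
with non-random coefficients of size $\lesssim1$.

Fix $q$ and $r\bmod mM$, and average over $\bar r\bmod q$. Since $G$ and the Fej\'er kernels are nonnegative, we may include the zero class at the cost of a factor $2$. Put
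$$\Delta=g'(t'-t)+\ip g{a_{k-1}},\qquad B\equiv g'(y-t)+\sum_\delta g_\delta Y_\delta\pmod{mM}.$$
Neither $\Delta$ nor $B$ is random. The average of the exponential is $e(\bar q\bar rB/(mM))$ if $q\mid\Delta$, and $0$ otherwise. Consequently
\begin{equation}\label{E expansion}
\E(S(dn)W)\lesssim\sum_{y\bmod dM}\ \sum_{t\ne t'}\ \sum_{g,g'}\frac{v_{dM}(y)}{|tt'|}\,|I|,
\end{equation}
where
$$I=\E\left(\mathbf 1_{q\mid\Delta}\,u_{dM}(\bar q(y-t'))\,u_{dM}(\bar r(y-t))\,e\left(\frac{\bar q\bar rB}{mM}\right)\right).$$
We split \eqref{E expansion} into four parts, using $S(dM)\lesssim1$ and $\sum_t1/|t|\lesssim1$ throughout.

\emph{Part 1: $\Delta\ne0$.} We take absolute values inside the expectation and fix $q,g,g'$. As $|g|\ll X$ and $|g'|<mM$, the condition $q\mid\Delta$ forces $g'\ne0$ and $|t'-t|\gg q/M$, and it determines $t'-t$ modulo $q$. So one of $t,t'$ has size $\gg q/M$, and its class modulo $q$ is determined by the other. The sum of $1/|tt'|$ over such pairs is $\lesssim M/q$. There are $O(TM)$ pairs $(g,g')$, and $u_{dM}\lesssim M$. Since $q>M^{16}$, this part is $\lesssim TM^{-12}\le1$.

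In the remaining parts $\Delta=0$. Since $t\ne t'$, the number $g'$ is then determined by $t,t',g$, and $|g'|\ll X$. Lemma \ref{L bilinear} applies to $I$, and in particular $|I|\lesssim1$.

\emph{Part 2: $\Delta=0$, and $g=0$ or $M\nmid B$.} The terms with $g=0$ contribute $\lesssim1$. Those with $M\nmid B$ contribute $\lesssim TP^{-1/4}\le1$, by Lemma \ref{L bilinear}.

We are left with the terms for which $\Delta=0$, $g\ne0$ and $M\mid B$. They satisfy
$$g'(y-t)+\ip g{a_j}\equiv0\pmod{p_j}\qquad(1\le j\le k-2).$$
By (A3) and $|g|\ll X$ we have $g'\ne0$. So $\lambda=-g/g'$ belongs to $\Lambda$, and for some $0\le c<m$
\begin{equation}\label{E resonance}
y\equiv Y(\lambda,c)+t\pmod{dM},\qquad t'=t+\ip\lambda{a_{k-1}}.
\end{equation}
Moreover, the pair $(y,t)$ determines $\lambda$, and hence $t'$. Indeed, if $(\tilde g,\tilde g')$ occurs with the same $(y,t)$, then $\ip{\tilde g'g-g'\tilde g}{a_j}$ is $O(X^2)$ and divisible by $p_j$ for all $j\le k-2$. So it is zero, and $\tilde g'g=g'\tilde g$ by (A3).

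\emph{Part 3: the terms \eqref{E resonance} with $\lambda_d\ne0$.} Here $\lambda$ and the single coordinate $g_d$ determine $g'$ and $g$. There are fewer than $2T_d$ values of $g_d$. Hence this part is
$$\lesssim T_d\sum_{y\bmod dM}\sum_t\frac{v_{dM}(y)}{|t|}\lesssim T_d.$$

\emph{Part 4: the terms \eqref{E resonance} with $\lambda_d=0$.} If $|t|>H$, then $|t'|\gg|t|$, because $t'-t\ll X$. Each pair $(y,t)$ occurs in $O(X)$ terms, at most one for each $g'$. So these terms contribute $\lesssim X\sum_{|t|>H}t^{-2}\ll X/H\le1$. By \eqref{E resonance} there are $O(H^{\tau+2})$ terms with $|t|\le H$. Theorem \ref{T first}(c) shows that they contribute $\lesssim H^{\tau+2}P^{-1/4}\le1$.

Adding the four parts proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T main}]
By Lemma \ref{L upper} and Markov's inequality, conditionally on $\mathcal E$ we have $S(dn)\lesssim T_d$ for all $d$ with probability $1-o(1)$. Combining this with Lemmas \ref{L lower} and \ref{L majorant}, we find $n=p_1\cdots p_k$ with $X<n\le X^{O(1)}$ and
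$$c_0T_d\le A(dn)\lesssim T_d\quad\text{for all }d\mid m,$$
where $c_0\in(0,1)$ depends only on $m$. For real $T_d\in[1,X]$ we apply this to the integers $\lceil T_d/c_0\rceil$, with $2X/c_0$ in place of $X$, and take $C$ large enough.
\end{proof}

\end{document}
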